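\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ld}{\underline{\delta}}

\begin{document}

\title{Sharp density bounds in Waring's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $\delta>1/2$ we determine, up to an additive error $O(k\log k)$, how many summands are needed in Waring's problem when the $k$th powers are taken from an arbitrary set of relative lower density $\delta$. Unless $\delta$ is extremely close to $1/2$, the answer is $\delta^{-k}$. An earlier theorem of Salmensuu required $\delta>2^{-1/k}$ and more than $k^2+k$ summands. For $s$ summands, with $s$ and $|s-2^k|$ at least $Ck^2$, we show that any density above $\max(1/2,s^{-1/k})$ suffices, which is best possible for $k\neq2,4$. We also find the required number of summands asymptotically as $\delta\to0$.
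\end{abstract}

\section{Introduction}

\subsection{Statements of results}

This paper concerns Waring's problem with the summands restricted to a set of positive relative density. The corresponding form of Goldbach's problem was studied by Li and Pan \cite{LP} and by Shao \cite{Shao}.

Let $k\geq2$ and $\N^{(k)}:=\{x^k:x\in\N\}$. For $A\subseteq\N^{(k)}$ put
\[
\ld(A):=\liminf_{N\to\infty}\frac{|A\cap[N]|}{|\N^{(k)}\cap[N]|}.
\]
For a prime $p$ let $p^{\tau_p}\,\|\,k$. Put $\eta_p:=\tau_p+2$ if $p=2$ and $k$ is even, and $\eta_p:=\tau_p+1$ otherwise. Let
\[
R_k:=\prod_{(p-1)\mid k}p^{\eta_p}.
\]
Salmensuu \cite[Theorem 1.1]{Sal} proved that $sA$ contains all large $n\equiv s\pmod{R_k}$ if
\[
s>\max(16k\omega(k)+4k+3,\ k^2+k)\quad\text{and}\quad\ld(A)>(1-\mathcal Z_k^{-1}/2)^{1/k}.
\]
Here $\mathcal Z_k>1$, so the density must exceed $2^{-1/k}$. He removed the congruence condition at the cost of $R_k$ further summands. Gao \cite{Gao} adapted the method to powers of primes. Squares were studied by Lim \cite{Lim} and by Zhao \cite{Zhao}, who showed that $5/6$ is the sharp threshold for representing all large integers by five squares.

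We lower both the density and the number of summands. Let $\sigma(k)\ll k\log\log(3k)$ be the sum of the divisors of $k$. Put $\delta_k:=\frac12+2^{\eta_2-k-1}$, which is at most $\frac12+2k2^{-k}$, and
\[
D_k(\delta):=\begin{cases}\delta^{-k}&\text{if }\delta>\delta_k,\\ 2^k&\text{if }1/2<\delta\leq\delta_k.\end{cases}
\]

\begin{Theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $k\geq2$, let $A\subseteq\N^{(k)}$ satisfy $\ld(A)\geq\delta>1/2$, and let
\[
s\geq D_k(\delta)+4k\log k+C\sigma(k).
\]
Then $sA$ contains all sufficiently large $n\equiv s\pmod{R_k}$. If moreover $\ld(A)>\max_{p\mid R_k}(1-1/p)$, then $sA$ contains all sufficiently large integers.
\end{Theorem}

For every $k$ and $\delta$ the conclusion can fail when $s<D_k(\delta)-4k$, and the density condition in the last sentence is optimal. The examples are in Section \ref{examples}. In Salmensuu's range of densities we obtain the following.

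\begin{Corollary}
If $\ld(A)\geq2^{-1/k}$ and $s\geq4k\log k+C\sigma(k)$, where $C$ is a suitable absolute constant, then $sA$ contains all sufficiently large integers.
\end{Corollary}

\begin{proof}
We have $D_k(2^{-1/k})=O(1)$, and $2^{-1/k}>k/(k+1)\geq1-1/p$ for $p\mid R_k$.
\end{proof}

When $s$ is at least of order $k^2$, the error term can be removed altogether.

\begin{Theorem}\label{exact}
There is an absolute constant $C$ such that both conclusions of Theorem \ref{main} hold whenever $k\geq2$, $s\geq Ck^2$, $|s-2^k|\geq Ck^2$ and
\[
\ld(A)>\max(1/2,\ s^{-1/k}).
\]
\end{Theorem}

The bound $s^{-1/k}$ cannot be lowered, and for $k\neq2,4$ neither can the bound $1/2$. For large $k$ the statement is false for some $s$ close to $2^k$.

Finally we consider small densities. Let $s(k,\delta)$ be the least $s$ such that $sA$ contains all large integers whenever $\ld(A)\geq\delta$ and $A$ lies in no residue class to a modulus greater than $1$. Salmensuu \cite[Theorem 1.3]{Sal} proved that $s(k,\delta)$ is finite.

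\begin{Theorem}\label{small}
For fixed $k\geq2$ and $\delta\to0$ we have
\[
s(k,\delta)\sim\Gamma_k\delta^{-k},\qquad\text{where}\quad\Gamma_k:=\prod_{(p-1)\mid k}\max\Big(1,\ p^{\eta_p}\Big(1-\frac1p\Big)^k\Big).
\]
\end{Theorem}

For example, $\Gamma_2=8/3$, and $\Gamma_k=1$ for odd $k$.

\subsection{Outline of the proof of Theorem \ref{main}}

We divide the summands into three groups, each with its own task.

The first group has $4k\log k+O(k)$ summands. It produces an arithmetic progression of length $\gg n$ whose difference $W$ is bounded but otherwise uncontrolled. Here we combine the diminishing ranges of Hardy and Littlewood (see \cite{Vau}), Bourgain's large values argument \cite{B89} and Bogolyubov's method of finding Bohr sets in sumsets (see \cite{TV}).

The second group corrects the residue class modulo $W$. Unlike in \cite{Sal}, we must allow $k$th powers that are not coprime to $W$. As Zhao \cite{Zhao} does for squares, we weight each residue by its number of roots. We use the downsets of Matom\"aki \cite{Mat} and Salmensuu \cite{Sal} for the large primes, and we treat the other primes one at a time.

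The third group brings $n$ within reach of the progression. By Mann's theorem $\lceil\delta^{-k}\rceil$ summands are enough. For Theorem \ref{exact} we describe the sets for which this step is nearly sharp. For those sets all the summands of the first two groups can be taken close to the largest available size.

\medskip
\noindent\textbf{Remark.} We do not know whether the error term in Theorem \ref{main} can be reduced to $O(k)$, which would be optimal. For unrestricted powers a linear bound was proved by Chow and Dietmann \cite{CD}; see also Davidson \cite{Dav}. They use a special set of roots whose density $d_k$ is very small, and our sets may avoid it. Our term $4k\log k$ comes only from the set $U$ in Lemma \ref{limit}. If $\ld(A)>1-d_k$, then \cite[Theorem 1.2]{CD} and the Cauchy--Schwarz inequality provide such a set with $t=O(k)$, and the term can be omitted. We have not computed $C$, so for small $k$ our theorems do not replace the explicit results of \cite{Sal} and \cite{Zhao}.

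\section{Notation}

We write $[N]$ for the set of positive integers up to $N$, $\Z_q=\Z/q\Z$, $\T=\mathbb R/\Z$ and $e(x)=e^{2\pi ix}$. The distance to $0$ in $\T^d$, in the maximum norm, is $\|\cdot\|$. The number of distinct prime factors of $q$ is $\omega(q)$. We write $hA$ for the $h$-fold sumset, $u\cdot A$ for a dilate and $A_q$ for the image of $A$ in $\Z_q$.

For $E\subseteq[0,\infty)$ let $|E|$ be its Lebesgue measure, and put $\lambda(E):=|\{t\geq0:t^k\in E\}|$. Since $kt^{k-1}$ is increasing,
\begin{equation}\label{lambda}
|E|\geq\lambda(E)^k.
\end{equation}
For sets of integers or residues, $|\cdot|$ is the cardinality. Limits of sets are taken in the Hausdorff metric. Every sequence of non-empty closed subsets of a compact metric space has a convergent subsequence.

Implied constants in bounds for numbers of summands are absolute, except in Subsection \ref{smallsec} or where indicated. In estimates as $n$ or $N$ tends to infinity, they may depend on all the fixed data. We say that $k$ is large if it exceeds a suitable absolute constant.

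\section{Sumsets of dense sets}

The first lemma follows from \cite[Theorem 1.1]{COS}, a consequence of Kneser's theorem. The second is due to Macbeath \cite{Mac}.

\begin{Lemma}\label{kneser}
Let $F$ be a non-empty subset of a finite abelian group, and let $H$ be the group generated by $F-F$. Then $hF$ is a coset of $H$ for all $h\geq\lfloor2|H|/|F|\rfloor$.
\end{Lemma}

\begin{Lemma}\label{torus}
If a closed set $K\subseteq\T^d$ has Haar measure greater than $1/j$, then $jK=\T^d$.
\end{Lemma}

We also need the continuous form of Mann's theorem.

\begin{Lemma}\label{mann}
Let $\beta>0$, and let $E\subseteq[0,1]$ be closed with $|E\cap[0,y]|\geq\beta y$ for all $y\in[0,1]$. Then $|hE\cap[0,1]|\geq\min(1,h\beta)$. In particular $hE\supseteq[0,1]$ if $h\beta\geq1$.
\end{Lemma}

\begin{proof}
Note that $0\in E$. Let $S$ consist of $0$, the integers $i\in[m]$ for which $E$ meets $[(i-1)/m,i/m]$, and all integers greater than $m$. Its Shnirel'man density is at least $\beta$, so $|hS\cap[m]|\geq\min(1,h\beta)m$ by Mann's theorem \cite{Mann}. For $i\in hS\cap[m]$, every point of $[(i-1)/m,i/m]$ is within $h/m$ of the compact set $hE$. Now let $m\to\infty$.
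\end{proof}

The next lemma is needed only for Theorem \ref{exact}. It shows that a nearly extremal set is close to the interval $[0,\delta^k]$.

\begin{Lemma}\label{stab}
There is an absolute constant $c>0$ with the following property. Let $\delta>1/2$, $D=\delta^{-k}\geq1/c$ and $1\leq L\leq cD/\log D$. Let $E\subseteq[0,1]$ be closed, with $\lambda(E\cap[0,x])\geq\delta x^{1/k}$ for all $x\in[0,1]$. If $1\notin hE$ for some integer $h\geq D-L$, then there are $v\in E$ and $y\in(1/2,1]$ such that
\[
E\cap(v,y)=\emptyset,\qquad\frac1D\leq v\leq\frac{1.01}D,\qquad v-\frac yD\leq2\Big(v-\frac1D\Big).
\]
\end{Lemma}

\begin{proof}
Put $m(x):=|E\cap[0,x]|$. Then $m(x)\geq x/D$ by \eqref{lambda}, so $0\in E$, and $h<D$ by Lemma \ref{mann}. If $u\in E$ and $\xi:=u-m(u)<u/4$, then
\begin{equation}\label{interval}
jE\supseteq(2\xi,\ ju-2\xi)\qquad(j\geq2).
\end{equation}
Indeed, the case $j=2$ is the pigeonhole principle, and the others follow by adding copies of $0$ and $u$.

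Let $0<u\in E$ and $j=\lfloor1/u\rfloor$. The set $jE\cap[0,1]$ contains $iu+(E\cap[0,u])$ for $0\leq i<j$. If $j\leq h$, then $1-jE$ is disjoint from $(h-j)E$, and Lemma \ref{mann} gives
\[
jm(u)\leq1-(h-j)/D\leq(j+L)/D.
\]
For $j>h$ this is trivial. Taking $u=\max(E\cap[0,x])$, we get
\begin{equation}\label{mupper}
m(x)\leq(1+2Lx)/D\qquad(0<x\leq1).
\end{equation}
Integration by parts gives
\[
\delta\leq\lambda(E)=\frac{m(1)}k+\frac{k-1}k\int_0^1\frac{m(t^k)}{t^k}\,dt.
\]
The right side equals $\delta$ when $m(x)$ is replaced by $\min(x,1/D)$. Subtracting, and using \eqref{mupper} for $x\geq1/D$, we obtain
\[
\int_0^\delta\Big(1-\frac{m(t^k)}{t^k}\Big)dt\ll\frac LD\Big(\frac1k+1-\delta\Big)\ll\frac{L\log D}{kD}\leq\frac ck.
\]
If $m(0.9/D)<0.8/D$, the integrand is at least $0.1$ for $0.9/D\leq t^k\leq1/D$, a range of $t$ of length at least $1/(20k)$. This is impossible for small $c$. Hence \eqref{interval} applies with $u=\max(E\cap[0,0.9/D])\geq0.8/D$ and $\xi\leq0.1/D$. It shows that
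\begin{equation}\label{cost}
\text{every }x>0.2/D\text{ is a sum of at most }\tfrac54Dx+2\text{ elements of }E.
\end{equation}

Let $v:=\max(E\cap[0,1/2])$. Write $1=iv+x$ with $i\in\N$ and $1/D<x\leq v+1/D$. By \eqref{cost} we must have $h<1/v+\frac54Dv+4$. The right side is convex in $v$, and is less than $D-L$ at $v=1.01/D$ and at $v=1/2$. Thus $v<1.01/D$.

Let $y$ be the least element of $(E\cap(1/2,1])\cup\{1\}$, and put $w:=1-y$. If $w>0$, then $w\notin(h-1)E$. So $w\leq0.2/D$ by \eqref{cost}. Since $m(v)=m(y)\geq y/D$, we have
\[
0\leq v-m(v)\leq\Xi:=v-y/D\leq0.02/D.
\]
Now \eqref{interval} with $u=v$ and $j=2$ gives $w\leq2\Xi$. Therefore $\Xi=v-1/D+w/D\leq v-1/D+\Xi/2$, which proves the remaining inequalities.
\end{proof}

\section{Proof of the main theorems}

In this section we deduce the upper bounds from three propositions, whose proofs are in Sections \ref{localsec} and \ref{restrsec}.

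\subsection{Definitions}

Let $\rho_q$ be the distribution of $x^k$ for a uniformly random $x\in\Z_q$. Under the Chinese remainder theorem it is a product measure. Let $Z(q)$ be the group of $k$th powers of units modulo $q$, and put $k_p:=p^{\tau_p}(k,p-1)$, a divisor of $k$. The structure of the unit groups gives, for $\ell\geq1$,
\begin{equation}\label{Z}
|Z(p^\ell)|=\frac{p-1}{(k,p-1)}\,p^{\max(0,\ell-\eta_p)}\geq\frac{p^\ell}{4k_p}.
\end{equation}
If $p\mid k$, then $p$ is the largest prime factor of $k_p$. If $p\nmid k$, then $p-1=k_p|Z(p)|$. So each divisor of $k$ occurs at most eight times as $k_p$ among the primes with $p\mid k$ or $|Z(p)|<8$. Writing $R$ for the odd part of $R_k$, we deduce that
\begin{equation}\label{sums}
\sum_{p\mid k\text{ or }|Z(p)|<8}k_p\ll\sigma(k),\qquad\sum_{p\mid R}p^{\eta_p}\ll\sigma(k),\qquad\sum_{p\mid R}p^{\eta_p+1}\ll\sum_{d\mid k}d^2\ll k^2.
\end{equation}
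The non-units modulo $p^\ell$ have total measure $1/p$, and each element of $Z(p^\ell)$ has measure $(1-1/p)/|Z(p^\ell)|$. Hence
\begin{equation}\label{atom}
\rho_q(b)>1/2\quad\Longrightarrow\quad q\mid R,\quad b\equiv1\!\!\pmod q,\quad\rho_q(b)=\phi(q)/q.
\end{equation}

For $A\subseteq\N^{(k)}$ define
\[
\mu(A):=\inf_q\rho_q(A_q)=\lim_{m\to\infty}\rho_{m!}(A_{m!}).
\]
This is at least the relative upper density of $A$, and it is additive when $A$ is split into residue classes. For infinite $A$ let $g(A):=\gcd(A-A)$. Let $h(A)$ be the least $h$ such that $hA_W$ is a coset of $g(A)\Z_W$ for every $W$.

We call a prime $p\mid R$ \emph{free} for $A$ if there are $a,a'\in A$ with $a\equiv a'\pmod{R/p^{\eta_p}}$, $p\mid a$ and $p\nmid a'$. In that case the sums of $p^{\eta_p}$ elements of $\{a,a'\}$ cover a coset of the subgroup of order $p^{\eta_p}$ in $\Z_R$. By averaging over the classes modulo $R/p^{\eta_p}$, we see that $p$ is free if $\rho_R(A_R)>1-1/p$.

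\subsection{Key lemmas}

\begin{Proposition}[Long progressions]\label{AP}
Fix $0\leq a<1$, $j\in\N$ and $\gamma>1/j$, and let $N$ tend to infinity along a sequence. For each $N$, let $P$ consist of at least a proportion $\gamma$ of the $k$th powers in $(aN,N]$. Let $U$ be a set of positive integers of size $O(N)$ with $|U|\gg N^{1-1/k^2}$. Then there is a fixed $W$ such that, along a subsequence, $2U+(4k+3+j)P$ contains an arithmetic progression of difference $W$ and length $\gg N$.
\end{Proposition}

Clearly $W$ may be replaced by any fixed multiple.

\begin{Proposition}[Local problem, large measure]\label{locallarge}\
\begin{enumerate}
\item[(i)] If $R_k\mid W$, $F\subseteq\Z_W$ and $\rho_W(F)\geq4/5$, then $hF$ contains a coset of $R\Z_W$ for some $h\ll\sigma(k)$.
\item[(ii)] If $\mu(A)\geq4/5$, and each $p\mid R$ is free for $A$ or divides no element of $A$, then $h(A)\ll\sigma(k)$.
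\item[(iii)] Let $k$ be large. If $\mu(A)>1/2$, then $h(A)\leq2^k+O(\sigma(k))$. If $\delta_k<\mu(A)\leq9/10$, then $h(A)\leq\frac34\mu(A)^{-k}$.
\end{enumerate}
\end{Proposition}

\begin{Proposition}[Local problem, small measure]\label{localsmall}
If $\mu(A)>0$ and $\epsilon>0$, then
\[
h(A)\leq(\Gamma_k+\epsilon)\mu(A)^{-k}+O_{k,\epsilon}(1).
\]
\end{Proposition}

\subsection{Conclusion}

The following lemma puts the three groups of summands together.

\begin{Lemma}\label{limit}
Let $\ld(A)\geq\delta>0$ and $a\in A$. Put
\[
L:=2\lceil2k\log k\rceil+4k+4+\lfloor1/\delta\rfloor,\qquad h:=s-h(A)-L,
\]
and assume $h\geq1$. Suppose that infinitely many positive $n\equiv sa\pmod{g(A)}$ are not in $sA$. Take a sequence of these along which $n^{-1}\cdot(A\cap[n])$ converges to a closed set $E$. Then
\begin{enumerate}
\item[(i)] $\lambda(E\cap[0,y])\geq\delta y^{1/k}/\mu(A)$ for all $y\in[0,1]$;
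\item[(ii)] there are $z<1$ arbitrarily close to $1$ with $z\notin hE$.
\end{enumerate}
Consequently $s<(\mu(A)/\delta)^k+h(A)+L$.
\end{Lemma}

\begin{proof}
The $\epsilon$-neighbourhood $E^\epsilon$ of $E$ is a finite union of intervals, and it contains $n^{-1}\cdot(A\cap[n])$ for large $n$. Counting roots in residue classes modulo $q$, we get $\delta y^{1/k}\leq\rho_q(A_q)\lambda(E^\epsilon\cap[0,y])$. This gives (i).

For (ii), fix a small $\epsilon>0$ and put $N=\epsilon n=X^k$, $t=\lceil2k\log k\rceil$ and $X_i=X^{(1-1/k)^i}$. Let $U$ be the set of sums
\[
x_0^k+\dots+x_{t-1}^k\qquad\text{with }x_i^k\in A,\quad\delta X_i/2<x_i\leq X_i.
\]
There are $\gg X_i$ choices for $x_i$. Given the sum and $x_0,\dots,x_{i-1}$, the power $x_i^k$ lies in an interval of length $tX_{i+1}^k=tX_i^{k-1}$, which leaves $O(1)$ choices. Hence
\[
|U|\gg X_0\cdots X_{t-1}=N^{1-(1-1/k)^t}\geq N^{1-1/k^2}.
\]
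Apply Proposition \ref{AP} with $P=A\cap[N]$ and $j=\lfloor1/\delta\rfloor+1$. Along a subsequence, $LA\cap[L\epsilon n]$ contains a progression of length $\gg n$ and fixed difference $W$, where $g(A)\mid W$. Add to it $h(A)$ summands from a fixed finite subset of $A$ with image $A_W$. After passing to a further subsequence, we find a fixed open interval $I\subseteq(0,L\epsilon)$ such that $(s-h)A$ contains every integer in $n\cdot I$ congruent to $(s-h)a$ modulo $g(A)$. If $hE$ met $1-I$, it would follow that $n\in sA$ for large $n$. This proves (ii).

Finally, (i), (ii), \eqref{lambda} and Lemma \ref{mann} give $h<(\mu(A)/\delta)^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\mu=\mu(A)\geq\delta$. We shall find $A'\subseteq A$ with $\mu(A')>1/2$, $\ld(A')\geq2/5$ and
\begin{equation}\label{S}
S:=\big(\mu(A')/\ld(A')\big)^k+h(A')\leq D_k(\delta)+O(\sigma(k)).
\end{equation}
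By \eqref{atom}, $g(A')$ divides $R$ and all elements of $A'$ are $1$ modulo $g(A')$. So Lemma \ref{limit} gives the first assertion. If $\mu>1-1/p$ for all $p\mid R_k$, our choice will be $A'=A$, and \eqref{atom} gives $g(A)=1$. This yields the second assertion.

For bounded $k$, we take $A'=A$ and use Proposition \ref{localsmall}. Let $k$ be large. If $\mu\leq9/10$, we again take $A'=A$, and use Proposition \ref{locallarge}(iii). When $\mu\leq\delta_k$, we have $D_k(\delta)=2^k$ and $(\mu/\delta)^k\leq(2\delta_k)^k\leq2$, so \eqref{S} holds. When $\delta_k<\mu\leq9/10$, we have
\[
S\leq(\mu/\delta)^k+\tfrac34\mu^{-k}\leq\tfrac45\delta^{-k}.
\]

Now let $\mu>9/10$. For a set $\mathcal P$ of primes dividing $R$, let $A'$ consist of the elements of $A$ with no prime factor in $\mathcal P$, and put $u=\prod_{p\in\mathcal P}(1-1/p)$. Starting from the empty set, we enlarge $\mathcal P$ while maintaining
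\begin{equation}\label{prune}
\mu(A')\geq\tfrac9{10}u,\qquad\mu(A\setminus A')\leq\tfrac1{10}(1-u).
\end{equation}
Suppose that some $p\mid R$ outside $\mathcal P$ is not free for $A'$. Let the values of $\mu$ on the non-multiples and the multiples of $p$ in $A'$ be $\alpha u(1-1/p)$ and $\beta u/p$. These two sets have disjoint images modulo $R/p^{\eta_p}$, of measures at least $\alpha u$ and $\beta u$. Both images consist of residues prime to all members of $\mathcal P$. Thus
\[
\alpha+\beta\leq1,\qquad\alpha(1-1/p)+\beta/p\geq9/10.
\]
As $p\geq3$, this forces $\alpha>1/2>\beta$, and then $\alpha\geq9/10$ and $\beta\leq1/10$. Hence we may add $p$ to $\mathcal P$ and keep \eqref{prune}.

When the process stops, $\mu(A')\geq\mu-1/10\geq4/5$, so $h(A')\ll\sigma(k)$ by Proposition \ref{locallarge}(ii). Also $\ld(A')\geq\delta-(1-u)/10\geq2/5$ and $\mu(A')\leq u$, whence
\[
\frac{\ld(A')}{\mu(A')}\geq\delta+\Big(\delta-\frac1{10}\Big)\frac{1-u}u\geq\delta\Big(1+\frac45\cdot\frac{1-u}u\Big).
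\]
This proves \eqref{S}.
\end{proof}

In the last case $(1-u)/u\geq1/k$ unless $\mathcal P$ is empty, and if it is empty then $A'=A$. The proof therefore also shows that, for large $k$,
\begin{equation}\label{slack}
S\leq\tfrac45\delta^{-k}+O(\sigma(k))\qquad\text{if }\delta_k<\mu(A)\leq k/(k+1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{exact}]
Theorem \ref{main} covers $s\geq2^k+Ck^2$. So let $Ck^2\leq s\leq2^k-Ck^2$ with $C$ large. Then $k$ is large and $s^{-1/k}\geq\delta_k$. Choose $\delta<\ld(A)$ so that $D:=\delta^{-k}$ lies in $(s-1,s)$. By \eqref{slack} and Lemma \ref{limit}, we may assume that $\mu(A)>k/(k+1)$. Then every $p\mid R$ is free, $g(A)=1$ and $h(A)\ll\sigma(k)$.

Suppose that infinitely many $n$ are not in $sA$. We pass to subsequences of these whenever necessary. Lemma \ref{limit} gives a limit set $E$ and a number $z\in(D/s,1)$ with $z\notin hE$, where $h=s-O(k\log k)$. Lemma \ref{stab} applies to $(z^{-1}\cdot E)\cap[0,1]$ and provides $v$ and $y$. Define $M$ and the constant $\kappa$ by
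\[
M:=vzn,\qquad n=sM(1-\kappa).
\]
Then $0\leq1-1/(Dv)<\kappa\leq1/50$, and so $y/(Dv)>1-2\kappa$. There are elements $a^*\in A$ with $a^*=M+o(n)$. Since $E$ misses $(vz,yz)$, the density of $A$ up to $yzn$ shows that for large $n$
\begin{equation}\label{full}
|A\cap[M]|\geq(1-2\kappa)^{1/k}M^{1/k}\geq(1-3\kappa/k)M^{1/k}.
\end{equation}
For $1\leq u\leq50k$ put $P(u):=A\cap((1-u\kappa)M,M]$. This interval contains at least $\min(1,u\kappa/k)M^{1/k}-1$ positive $k$th powers. By \eqref{full}, the proportion of them missing from $P(u)$ is at most $3/u+o(1)$.

Let $P=P(20)$ and $t=k(k+1)/2$. Vinogradov's mean value theorem \cite{BDG} implies that $\sum_{i\leq t}(x_i^k-y_i^k)=0$ has $O_\epsilon(X^{2t-k+\epsilon})$ solutions in $[X]$. By the Cauchy--Schwarz inequality, $|tP|\gg M^{1-1/k^2}$. Proposition \ref{AP}, with $U=tP$ and $j=2$, shows that $(k^2+5k+5)P$ contains a progression of length $\gg n$ and fixed difference $W$, with $R_k\mid W$. Let $b$ be a middle term.

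For large $n$ we have $\rho_W(P_W)\geq4/5$, and each $p\mid R$ is free for $P(4p)$. By Proposition \ref{locallarge}(i), every class modulo $W$ contains a sum $b'$ made of a fixed number $O(\sigma(k))$ of elements of $P$ and of $p^{\eta_p}$ elements of $P(4p)$ for each $p\mid R$. Let $s_1\ll k^2$ be the total number of summands in $b+b'$. By \eqref{sums}, for large $C$,
\begin{equation}\label{deficit}
0\leq s_1M-b-b'\leq\kappa M\Big(20s_1+4\sum_{p\mid R}p^{\eta_p+1}\Big)\leq\frac{s\kappa M}2.
\end{equation}

Choose a class $x_0$ modulo $W$ containing at least a proportion $1/W$ of the roots of $A\cap[M]$. Let $E_0$ be the limit of the corresponding $k$th powers divided by $M$. As in Lemma \ref{limit}(i), \eqref{full} gives $\lambda(E_0)\geq(1-2\kappa)^{1/k}$. So $|E_0|\geq1-2\kappa$ and $2E_0\supseteq(4\kappa,2-4\kappa)$. With $s_2:=2\lfloor s/20\rfloor$ we get
\begin{equation}\label{E0}
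s_2E_0\supseteq\big(2\kappa s_2,\ (1-2\kappa)s_2\big).
\end{equation}
Now choose $b'$ so that
\[
n':=n-b-b'-(s-s_1-s_2)a^*\equiv s_2x_0^k\pmod W.
\]
By \eqref{deficit}, $n'/M$ is within $o(1)$ of $[s_2-s\kappa,\ s_2-s\kappa/2]$, which lies inside the interval in \eqref{E0}. Thus $n'$ differs from an element of $s_2A$ by a multiple of $W$ of size $o(n)$. We absorb this difference by moving $b$ along its progression. This gives $n\in sA$, a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{small}]
Let $g(A)=1$ and $\mu=\mu(A)\geq\ld(A)\geq\delta$. By Lemma \ref{limit} and Proposition \ref{localsmall}, it is enough to take
\[
(\mu/\delta)^k+(\Gamma_k+\epsilon)\mu^{-k}+\delta^{-1}+O_{k,\epsilon}(1)
\]
summands. Since $x+y\leq xy+1$ for $x,y\geq1$, this is at most $(\Gamma_k+2\epsilon)\delta^{-k}$ for small $\delta$.
\end{proof}

\section{Local problem}\label{localsec}

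Fix $F\subseteq\Z_W$. For $Q'\mid Q\mid W$ we say that $Q$ \emph{reduces to $Q'$ at cost $h$} if $h'F_Q$ contains a coset of $Q'\Z_Q$ for some integer $0\leq h'\leq h$. Reductions can be composed, and their costs add. Note that $\rho_Q(F_Q)\geq\rho_W(F)$.

Lemma \ref{kneser} gives the following \emph{basic step}. Suppose that a coset of a subgroup $H\leq\Z_Q$ contains $f\geq1$ elements of $F_Q$, whose differences generate a group of order $d$. Then $d\geq f$, and $Q$ reduces to $Q/d$ at cost $2|H|/f$. In particular,
\begin{equation}\label{finish}
\text{if $W$ reduces to $Q$ at cost $h$, then $\lfloor h+Q\rfloor F$ is a coset of }\langle F-F\rangle.
\end{equation}

\subsection{Large primes}

Let $r\geq4$ be an integer. Call $p$ \emph{large} if $p\nmid k$ and $|Z(p)|\geq r$, and \emph{small} otherwise. Large primes exceed $r$, and small primes are at most $kr$. The large and small parts of an integer are defined accordingly.

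\begin{Lemma}\label{units}
Let $F\subseteq Z(m)$ with $|F|>|Z(m)|/r$, and let $m_1$ be the large part of $m$. Then $(4k+2)rF$ contains a coset of the subgroup of order $m_1$.
\end{Lemma}

\begin{proof}
By fixing a suitable residue modulo $m/m_1$, we may assume that $m=m_1>1$. Let $q$ be the product of the primes dividing $m$. By \eqref{Z}, $Z(m)$ is the preimage of $Z(q)$. So $F$ has density greater than $1/r$ in some coset of $q\Z_m$. Every proper subgroup of $q\Z_m$ has index greater than $r$, and hence $m$ reduces to $q$ at cost $2r$.

We also have $|F_q|>|Z(q)|/r$. Identify $\Z_q$ with $\prod_{p\mid q}\{0,\dots,p-1\}$. The compression in \cite[Lemma 5.8]{Sal} gives a set
\[
F'\subseteq\prod_{p\mid q}\{0,\dots,|Z(p)|-1\},
\]
closed under decreasing coordinates, with $|F'|=|F_q|$ and $|hF'|\leq|hF_q|$ for all $h$. The set
\[
\Omega:=\big\{\xi\in[0,1)^{\omega(q)}:(\lfloor|Z(p)|\xi_p\rfloor)_{p\mid q}\in F'\big\}
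\]
has measure greater than $1/r$. So two of its translates by $(i/r,\dots,i/r)$, $0\leq i<r$, meet modulo $1$. This gives $\xi,\xi'\in\Omega$ with $\max(\xi_p,\xi'_p)\geq1/r$ for every $p$. Therefore $2F'$ contains $\prod_p\{0,\dots,\lfloor|Z(p)|/r\rfloor\}$. Since $\lfloor|Z(p)|/r\rfloor\geq(p-1)/(2kr)$, we get $4krF'=\Z_q$, and so $4krF_q=\Z_q$.
\end{proof}

To include non-units, let $Z(Q)$ act on $\Z_Q$ by multiplication. This action preserves $\rho_Q$. If $b$ has additive order $m$, its orbit is the image of $Z(m)$ under the isomorphism $z\mapsto zb$ from $\Z_m$ to $\langle b\rangle$. Call a $k$th power $b\in\Z_Q$ \emph{good} if $F_Q$ contains more than a proportion $1/r$ of its orbit. If $\rho_W(F)\geq4/r$, the good elements have measure at least $3/r$.

\begin{Lemma}\label{largeprimes}
If $\rho_W(F)\geq4/r$, then $W$ reduces to its small part at cost $O(kr\log r)$.
\end{Lemma}

\begin{proof}
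Choose $j=\lceil\log r\rceil$ elements $b_i$ independently according to $\rho_W$, conditioned on being good. The probability that some large $p\mid W$ divides all of them is at most
\[
\sum_{p>r}\Big(\frac r{3p}\Big)^j\leq\frac r{3^j(j-1)}<1.
\]
Fix a choice for which this does not happen. Apply Lemma \ref{units} in each of the $j$ orbits, and add the resulting cosets. For each large $p\mid W$, one of the subgroups obtained contains the whole $p$-component of $\Z_W$.
\end{proof}

\subsection{Single moduli}

\begin{Lemma}\label{single}
Let $R_k\mid W$, $2^\ell\,\|\,W$ and $\rho_W(F)>1/2$. Then $W$ reduces to $2^\ell R$ at cost $O(\sigma(k))$. If $\rho_W(F)\geq2/3$, it reduces to $R$ at cost $O(\sigma(k))$.
\end{Lemma}

\begin{proof}
Apply Lemma \ref{largeprimes} with $r=8$. We then treat the small primes in turn, omitting $p=2$ in the first assertion. Let $Q$ be the current modulus and $p^i\,\|\,Q$. Fixing a suitable class modulo $Q/p^i$, we obtain a fibre $F^*\subseteq\Z_{p^i}$ of $F_Q$ with measure at least $\rho_W(F)$. Its units have measure at least $1/6$. So $|F^*|\geq|Z(p^i)|/6\geq p^i/(24k_p)$.

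The differences of $F^*$ generate $p^f\Z_{p^i}$ for some $f\leq i$, and $p^f\mid R$ by \eqref{atom}. The basic step replaces $p^i$ by $p^f$ at cost $48k_p$. The total cost is $O(\sigma(k))$ by \eqref{sums}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{locallarge}]
Part (i) is contained in Lemma \ref{single}. In the other parts we take $F=A_W$, and we may assume that $2^kR_k\mid W$.

For (ii), reduce $W$ to $R$ and then remove the free primes, at cost $O(\sigma(k))$ by \eqref{sums}. All elements of $A$ are $1$ modulo the remaining modulus, so we are done.

For (iii), suppose first that the odd elements of $A$ have $\mu$-measure at least $k^{-2}$. Reduce $W$ to $2^\ell R$. Over some class modulo $R$, the odd elements of the fibre have measure at least $k^{-2}$, so there are at least $2^\ell/(4k^3)$ of them. The basic step costs $8k^3$ and leaves a modulus at most $4k^3R$. By \eqref{finish}, $h(A)\ll k^3R$. The divisor bound gives $\log R\leq\log k+\sum_{d\mid k}\log(d+1)=o(k)$. Hence $h(A)\leq\frac34(10/9)^k$ for large $k$, which is enough.

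Otherwise $\mu(A)\leq1/2+k^{-2}$, and $A'':=\{x^k:(2x)^k\in A\}$ has $\mu(A'')\geq1-2k^{-2}$. All $p\mid R$ are free for $A''$, and $g(A'')=1$. Applying (ii) to $A''$, we see that $W$ reduces to $2^k$ at cost $O(\sigma(k))$. By Lemma \ref{kneser},
\[
h(A)\leq2^{k+1}/|A_{2^k}|+O(\sigma(k)).
\]
Modulo $2^k$ the class $0$ has measure $1/2$, and every other $k$th power has measure $\delta_k-1/2$. Thus $|A_{2^k}|\geq2$, and $|A_{2^k}|\geq3$ if $\mu(A)>\delta_k$. Since $\mu(A)^{-k}\geq2^ke^{-2/k}$, both bounds follow.
\end{proof}

\subsection{Sets of small measure}\label{smallsec}

In this subsection, constants may depend on $k$.

\begin{Lemma}\label{gamma}
For all $q$ and $b$ we have $q\rho_q(b)^k\leq\Gamma_k$.
\end{Lemma}

\begin{proof}
The left side is multiplicative, so we bound it for $q=p^\ell$. For $b=0$ it is at most $1$. If $b\neq0$ is a $k$th power, write $p^{ik}\,\|\,b$ and $f=\ell-ik\geq1$. Then
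\[
q\rho_q(b)^k=p^f(1-1/p)^k|Z(p^f)|^{-k}.
\]
By \eqref{Z} this is largest at $f=\eta_p$. If $(p-1)\mid k$, the value there is $p^{\eta_p}(1-1/p)^k$. Otherwise $z:=|Z(p)|\geq2$ and $p^{\eta_p}(1-1/p)=k_pz$, so the value is at most $kz^{1-k}\leq1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{localsmall}]
Let $\rho_W(F)\geq\mu$. We show that, as $\mu\to0$, the modulus $W$ reduces at cost $o(\mu^{-2})$ to some $Q\leq(\Gamma_k+o(1))\mu^{-k}$. By \eqref{finish} this suffices, since for larger $\mu(A)$ we may use a fixed small $\mu$.

Put $r=\lceil4/\mu\rceil$. After applying Lemma \ref{largeprimes}, the current modulus $Q$ has only prime factors $p\leq kr$. There are $O(r/\log r)$ of them.

Let $b$ be good and of order $m$, and let $d\mid m$. Each non-empty intersection of the orbit of $b$ with a coset of the subgroup of order $d$ has $|Z(m)|/|Z(m/d)|\geq d(4k)^{-\omega(d)}$ elements. Hence
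\begin{equation}\label{orbit}
\text{some such coset contains more than }d/K_d\text{ elements of }F_Q,\quad\text{where }K_d:=r(4k)^{\omega(d)}.
\end{equation}
We now make three rounds of basic steps.

\emph{First round.} Take each $p^\ell\,\|\,Q$ in turn. As the good elements have measure at least $3/r$, there is a good $b=x^k$ such that the $p$-part of $x$ is less than $r$. The $p$-part $d$ of its order is at least $p^\ell/r^k$. By \eqref{orbit}, a step of cost $8kr$ reduces the $p$-part of $Q$ to at most $4kr^{k+1}$. This round costs $O(r^2/\log r)$. Afterwards every prime greater than $r^{1/4}$ has bounded exponent in $Q$.

\emph{Second round.} Suppose that $Q$ has ten distinct prime factors greater than $r^{1/4}$. The elements divisible by five or more of these have measure $O(r^{-5/4})$, so some good $b$ is prime to five of them. Their product $d$ exceeds $K_d\ll r$. By \eqref{orbit}, a step of cost $O(r)$ divides $Q$ by at least one of these primes. We repeat this while possible, at total cost $O(r^2/\log r)$. Afterwards $Q$ has $O(r^{1/4}\log r)$ prime factors counted with multiplicity.

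\emph{Third round.} As long as some coset of some subgroup $H$ contains more than $\max(1,|H|r^{-3/2})$ elements of $F_Q$, we apply the basic step. Each step passes to a proper divisor, so the total cost is $O(r^{7/4}\log r)$.

It remains to bound the final $Q$. Every good element now has order at most $r^2$. Indeed, otherwise its order has a divisor $d\in(r^2,kr^3]$. Then $K_d=r^{1+o(1)}$, and \eqref{orbit} allows another step of the third round.

The multiples of $Q/m$ have measure at most $(m/Q)^{1/k}$. It follows that $3/r\leq\sum_{m\leq r^2}(m/Q)^{1/k}$, and so $Q\leq r^{4k}$. Thus $Q$ has $r^{o(1)}$ divisors, and any element $b$ of order $m$ satisfies
\[
\rho_Q(b)\leq(m/Q)^{1/k}|Z(m)|^{-1}\leq r^{o(1)}(m/Q)^{1/k}m^{-1}.
\]
We may assume $Q\geq\mu^{-k}$. The set $F_Q$ has at most $1+mr^{-3/2}$ elements of order $m$, and their measure is at most $r^{o(1)}(\mu m^{-1/2}+r^{-3/2})$. So the elements of $F_Q$ of order greater than $r^{1/2}$ have total measure $o(\mu)$. Two elements of order at most $r^{1/2}$ lie in a subgroup of order at most $r$, so $F_Q$ contains at most one such element. That element therefore has measure at least $(1-o(1))\mu$, and Lemma \ref{gamma} gives the bound for $Q$.
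\end{proof}

\section{Restriction estimate and long progressions}\label{restrsec}

We keep the assumptions of Proposition \ref{AP}. Put $X=N^{1/k}$ and
\[
f(\alpha):=\frac1{|P|}\sum_{m\in P}e(\alpha m),\qquad G(\alpha):=\frac1{|U|}\sum_{m\in U}e(\alpha m),\qquad\Phi(\alpha):=\frac1X\sum_{x\leq X}e(\alpha x^k).
\]

\subsection{Large values}

\begin{Lemma}\label{values}
Let $X^{-1/(3k^2)}\leq\xi\leq1$. If $\alpha_1,\dots,\alpha_J\in\T$ are $1/N$-separated and $|f(\alpha_i)|\geq\xi$ for all $i$, then $J\ll\xi^{-4k-2}$.
\end{Lemma}

\begin{proof}
By duality and the Cauchy--Schwarz inequality, $J^2\xi^2\ll\sum_{i,i'}|\Phi(\alpha_i-\alpha_{i'})|$. Hence there are $\gg\xi^2J$ points $\alpha$, again $1/N$-separated, with $|\Phi(\alpha)|\gg\xi^2$.

For such $\alpha$ choose coprime $b,q$ with $1\leq q\leq X^{k-1}$ and $|q\alpha-b|\leq X^{1-k}$. By \cite[Theorem 5]{B17}, or Weyl's inequality if $k=2$,
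\[
\Phi(\alpha)\ll X^\epsilon(q^{-1}+X^{-1}+qX^{-k})^{1/(k(k-1))}.
\]
For large $N$ this rules out $q>X$. For $q\leq X$, the major arc estimates \cite[Theorems 4.1 and 4.2, Lemma 2.8]{Vau} give
\[
\Phi(\alpha)\ll(q+N|q\alpha-b|)^{-1/k}+X^{-1/3}.
\]
Thus $q+N|q\alpha-b|\leq T$ for some $T\ll\xi^{-2k}$. The number of $1/N$-separated points with this property is $\ll\sum_{q\leq T}q(1+T/q)\ll\xi^{-4k}$.
\end{proof}

By the lemma, the set where $|f|\geq\xi$ has measure $O(\xi^{-4k-2}/N)$. We sum this over dyadic values of $\xi$. Where $|f|\leq X^{-1/(3k^2)}$ we use instead that $\int|G|^2=1/|U|\ll X^{1/k}/N$. Since $(4k+3)/(3k^2)>1/k$, we obtain
\begin{equation}\label{restriction}
\int_{|f|\leq\xi}|f|^{4k+3}|G|^2\,d\alpha\ll\frac{\xi+o(1)}N,
\end{equation}
with an implied constant independent of $\xi\in(0,1]$.

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{AP}]
The function $\nu(m):=\int_\T f(\alpha)^{4k+3}G(\alpha)^2e(-\alpha m)\,d\alpha$ is a probability distribution on $Y:=2U+(4k+3)P$. So $\nu(m_0)\gg1/N$ for some $m_0$. Fix $\xi>0$ so small that the integral in \eqref{restriction} is at most $\nu(m_0)/4$ for large $N$. By Lemma \ref{values}, the set where $|f|>\xi$ lies within $1/N$ of a bounded number of points $\theta_1,\dots,\theta_d$. Passing to a subsequence, we may fix $d$. Write $\theta=(\theta_1,\dots,\theta_d)$. For $w\in\Z$,
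\[
|\nu(m_0+w)-\nu(m_0)|\leq\frac{\nu(m_0)}2+\frac{4\pi d}N\Big(\|w\theta\|+\frac{|w|}N\Big).
\]
Hence $m_0+w\in Y$ whenever $\|w\theta\|$ and $|w|/N$ are below a fixed positive constant.

Pass to a subsequence along which $N\|\ell\cdot\theta\|$ converges in $[0,\infty]$ for every $\ell\in\Z^d$. Let $\Lambda$ be the group of those $\ell$ for which $N\|q\ell\cdot\theta\|$ is bounded for some $q\in\N$. As $\Z^d/\Lambda$ is torsion-free, $\Z^d$ has a basis $\ell_1,\dots,\ell_d$ such that the $\ell_i$ with $i>d'$ form a basis of $\Lambda$. Choose $W$ with $\|W\ell_i\cdot\theta\|\ll1/N$ for $i>d'$, and put $\psi=(\ell_i\cdot\theta)_{i\leq d'}$. Each coordinate of $\theta$ is a fixed integer combination of the $\ell_i\cdot\theta$. So there is a fixed $\epsilon>0$ such that
\begin{equation}\label{bohr}
m_0+w\in Y\qquad\text{if }W\mid w,\quad|w|\leq\epsilon N,\quad\|w\psi\|\leq\epsilon.
\end{equation}

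Split $(a,1]$ into finitely many intervals of length at most $\epsilon/j$, and split the roots into classes modulo $W$. Along a subsequence there are fixed $a'<b'\leq a'+\epsilon/j$ and $x_0$ such that $x^k\in P$ for at least a proportion $\gamma$ of the elements of
\[
\mathcal C:=\{x\in\N:x\equiv x_0\!\!\pmod W,\ a'N<x^k\leq b'N\}.
\]
The points $x^k\psi$ with $x\in\mathcal C$ become equidistributed in $\T^{d'}$. Indeed, suppose that for some $\ell\neq0$ the mean of $e(x^k\ell\cdot\psi)$ over $\mathcal C$ is $\gg1$ in modulus infinitely often. Weyl's estimate for the leading coefficient \cite[Lemma 4.4]{GT} then gives $\|qW^k\ell\cdot\psi\|\ll1/N$ infinitely often, for some fixed $q\in\N$. This contradicts the choice of $\Lambda$.

Along a further subsequence, the sets $\{x^k\psi:x\in\mathcal C,\ x^k\in P\}$ converge to a closed set $K$. By equidistribution its measure is at least $\gamma$, so $jK=\T^{d'}$ by Lemma \ref{torus}.

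Let $N$ be large, and let $m\in(ja'N,jb'N]$ satisfy $m\equiv jx_0^k\pmod W$. We can choose $x_1,\dots,x_j\in\mathcal C$ with $x_i^k\in P$ so that $w:=m-\sum x_i^k$ has $\|w\psi\|\leq\epsilon$. The other two conditions in \eqref{bohr} hold automatically. Hence $m_0+m\in Y+jP$ for all such $m$.
\end{proof}

\section{Lower bounds}\label{examples}

\emph{Gaps.} Let $0<\delta<1$, and let $X_i\to\infty$ with $X_{i+1}/X_i\to\infty$. Let $A$ consist of the $x^k$ with $x$ in none of the intervals $(\delta X_i,X_i]$. Then $\ld(A)=\delta$. If $s<\delta^{-k}$, then $sA$ misses all the intervals $(s\delta^kX_i^k,X_i^k]$. So $s\geq\delta^{-k}$ is necessary in Theorem \ref{main}, and $s^{-1/k}$ cannot be lowered in Theorem \ref{exact}.

\medskip
\emph{The prime $2$.} Let $k\neq2,4$, so that $\eta_2<k$. The even $k$th powers have density $1/2$. For every $s$ their sums miss infinitely many $n\equiv s\pmod{R_k}$, namely those not divisible by $2^k$.

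The $k$th powers congruent to $0$ or $1$ modulo $2^k$ have density $\delta_k$. If $s<2^k-2^{\eta_2}$, their $s$-fold sums miss the class $s+2^{\eta_2}$ modulo $2^k$, which is compatible with $n\equiv s\pmod{R_k}$. As $2^{\eta_2}\leq4k$, this shows that $s\geq2^k-4k$ is necessary for $\delta\leq\delta_k$. For $k=2,4$ that bound is trivial. If $k$ is large and $s=2^k-2^{\eta_2}-1$, then $s^{-1/k}<\delta_k$. So some values of $s$ near $2^k$ must be excluded from Theorem \ref{exact}.

\medskip
\emph{The congruence condition.} If $p\mid R_k$, the $k$th powers prime to $p$ have density $1-1/p$, and they are all $1$ modulo $p$.

\begin{proof}[Proof of the lower bound in Theorem \ref{small}]
Let $R'$ be the product of the $p^{\eta_p}$ over the primes whose factor in $\Gamma_k$ exceeds $1$. For $k=2$ we have $R'=24$; Zhao \cite{Zhao} uses the same modulus to limit the density of sums of three squares. Let $d$ be the largest multiple of $R'$ with $\phi(R')/(R'd)\geq\delta$, and put
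\[
A:=\{1\}\cup\{(dy)^k:y\in\N,\ (y,R')=1\}.
\]
Then $\ld(A)\geq\delta$. Every prime divides some element of $A$, and $1\in A$, so $g(A)=1$. Modulo $R'd^k$ the set $A$ occupies only the classes $1$ and $d^k$, and hence $sA$ occupies at most $s+1$ classes. Therefore
\[
s(k,\delta)\geq R'd^k-1=(\Gamma_k+o(1))\delta^{-k}.\qedhere
\]
\end{proof}

\begin{thebibliography}{BDG16}

\bibitem[Bou89]{B89} J. Bourgain, On $\Lambda(p)$-subsets of squares, \emph{Israel J. Math.} 67 (1989), 291--311.

\bibitem[Bou17]{B17} J. Bourgain, On the Vinogradov mean value, \emph{Proc. Steklov Inst. Math.} 296 (2017), 30--40.

\bibitem[BDG16]{BDG} J. Bourgain, C. Demeter and L. Guth, Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three, \emph{Ann. of Math.} 184 (2016), 633--682.

\bibitem[CD26]{CD} S. Chow and R. Dietmann, A linear bound in Waring's problem, arXiv:2611.29821.

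\bibitem[COS19]{COS} T. Cochrane, M. Ostergaard and C. Spencer, Cauchy--Davenport theorem for abelian groups and diagonal congruences, \emph{Proc. Amer. Math. Soc.} 147 (2019).

\bibitem[Dav26]{Dav} M. Davidson, Linear bounds and restricted moments in Waring's problem, arXiv:2611.38306.

\bibitem[Gao25]{Gao} M. Gao, A density version of Waring--Goldbach problem, \emph{Int. J. Number Theory} 21 (2025), 1417--1436.

\bibitem[GT12]{GT} B. Green and T. Tao, The quantitative behaviour of polynomial orbits on nilmanifolds, \emph{Ann. of Math.} 175 (2012), 465--540.

\bibitem[LP10]{LP} H. Li and H. Pan, A density version of Vinogradov's three primes theorem, \emph{Forum Math.} 22 (2010), 699--714.

\bibitem[Lim25]{Lim} Z. L. Lim, On the density version of quadratic Waring's problem and the quadratic Waring--Goldbach problem, arXiv:2508.14939.

\bibitem[Mac53]{Mac} A. M. Macbeath, On measure of sum sets II. The sum-theorem for the torus, \emph{Proc. Cambridge Philos. Soc.} 49 (1953), 40--43.

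\bibitem[Man42]{Mann} H. B. Mann, A proof of the fundamental theorem on the density of sums of sets of positive integers, \emph{Ann. of Math.} 43 (1942), 523--527.

\bibitem[Mat13]{Mat} K. Matom\"aki, Sums of positive density subsets of the primes, \emph{Acta Arith.} 159 (2013), 201--225.

\bibitem[Sal21]{Sal} J. Salmensuu, A density version of Waring's problem, \emph{Acta Arith.} 199 (2021); corrected version arXiv:2003.04918v2.

\bibitem[Sha14]{Shao} X. Shao, A density version of the Vinogradov three primes theorem, \emph{Duke Math. J.} 163 (2014), 489--512.

\bibitem[TV06]{TV} T. Tao and V. Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\bibitem[Vau97]{Vau} R. C. Vaughan, \emph{The Hardy--Littlewood method}, 2nd ed., Cambridge University Press, 1997.

\bibitem[Zha26]{Zhao} G. Zhao, On sums of dense subsets of squares and prime squares, arXiv:2612.22497.

\end{thebibliography}

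\end{document}
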